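\documentclass[prd,nofootinbib,amsmath,amssymb,aps,10pt]{revtex4}
\allowdisplaybreaks[1]
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bp}{\bar\varphi}

\begin{document}

\title{Tidal Love numbers of neutron stars in $f(R)$ gravity with a long-range scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tidal Love numbers (TLNs) of neutron stars in $f(R)=R+aR^2$ gravity are known from numerical calculations at moderate $a$, where the polar TLN stays close to its general relativistic value and the axial one is several times larger. In the present paper we find both TLNs analytically at large $a$, for every multipole $l\ge2$ and every equation of state, with an error bound that holds for strongly self-gravitating stars. The only assumption on the interior response, needed in the polar case alone, is the absence of a static zero mode. Both TLNs are dominated by the Yukawa field of the star and grow without bound as $a^{l-1/2}$. For a star with radius $R_S$ and scalar charge $q$ we obtain $k_2^{polar}\simeq 3q^2(6a)^{3/2}/(40R_S^5)$ and $k_2^{axial}/k_2^{polar}\to-2/3$. We then consider a companion that lies within the range of the scalar field, where the TLNs no longer describe the interaction. We derive the binding energy of a circular neutron star--black hole binary through second post-Newtonian order, for any mass ratio and any fixed ratio of the separation to the Compton wavelength. The results extend to massive scalar-tensor theories.
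\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves from merging neutron stars \cite{Abbott} carry information about the tidal Love numbers (TLNs) of the stars \cite{Hinderer,DN,BP}. These numbers depend both on the equation of state (EOS) and on the theory of gravity. To separate the two, one has to know how large the effect of modified gravity can be and which of its features are independent of the EOS.

For $R^2$ gravity, $f(R)=R+aR^2$, the perturbation equations were derived by Yazadjiev, Doneva and Kokkotas \cite{YDK}. They solved them numerically for $l=2$, three EOSs and $a\le100R_0^2$, with $R_0=1.477\,$km. The polar TLN changed by about $10\%$ and the axial one by a factor of about four. They did not consider larger $a$, because the Compton wavelength of the scalar field then exceeds the orbital separation, and they left this regime as an open problem. Numerical results have since been obtained for other EOSs \cite{Nobleson} and for scalarized stars in massive scalar-tensor theories \cite{Hu}, and the strictly massless case has been treated in \cite{PB,Creci,DTY}. The two-body problem with a massive scalar field is known at first post-Newtonian (1PN) order \cite{Huang,DSS,vG} and at second post-Minkowskian order \cite{BHP}. The tidal response of the scalar field enters one order beyond these calculations.

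Extended boson clouds and dark halos are known to have large TLNs \cite{DLP,Nelson}. The goal of the present paper is to calculate the analogous effect of the star's own Yukawa field, whose amplitude and size are fixed by the theory. We obtain the leading term of all polar and axial TLNs at large $a$ and bound the remainder. It follows that the weak dependence of the polar TLN on $a$ found in \cite{YDK} does not persist. We also solve the problem of a companion inside the Compton wavelength, at 2PN order, when the companion is a black hole. To our knowledge neither result is available in the literature.

The background solutions are studied in Section II and the TLNs are derived in Section III. Section IV treats the binary system, and Section V discusses the size of the effects. The last section contains the conclusions. We set $G=c=1$.

\section{$f(R)$ theories and the scalar field outside the star}

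In the Einstein frame, $R^2$ gravity has the action \cite{YDK}
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2g^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi-V(\varphi)\right]+S_{\rm matter}\left(A^2(\varphi)g_{\mu\nu}\right),
\end{equation}
where
\begin{equation}
A=e^{-\varphi/\sqrt3},\qquad V=m^2\hat V,\qquad \hat V=\frac32\left(1-e^{-2\varphi/\sqrt3}\right)^2,\qquad m=\frac1{\sqrt{6a}} .
\end{equation}
We shall use only that $A>0$ and $\hat V$ are smooth, $A(0)=1$, $\hat V=2\varphi^2+O(\varphi^3)$, and $\varphi\hat V_\varphi>0$ for $\varphi\ne0$. The results therefore hold in every scalar-tensor theory with these properties.

For the metric $ds^2=-e^{2\psi}dt^2+e^{2\Lambda}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$ we put $e^{-2\Lambda}=1-2\mu/r$ and introduce the scalar flux $J=-r^2e^{\psi-\Lambda}\varphi'$. The field equations are
\begin{align}
\mu'&=4\pi r^2A^4\rho+\tfrac12r^2e^{-2\Lambda}\varphi'^2+\tfrac14r^2V,\label{mu}\\
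(\psi+\Lambda)'&=4\pi re^{2\Lambda}A^4(\rho+p)+r\varphi'^2,\label{psi}\\
J'&=-r^2e^{\psi+\Lambda}\left[4\pi A^3A_\varphi(\rho-3p)+\tfrac14V_\varphi\right].\label{J}
\end{align}
We consider any regular, asymptotically flat star with $\rho\ge0$, mass $M$, coordinate radius $r_S$ and Jordan frame radius $R_S$. Its size and its scalar charge are defined by
\begin{equation}
b=\max(r_S,4M),\qquad q=J(b).
\end{equation}
For $m\to0$, $q$ becomes the usual coefficient of $1/r$ in $\varphi$. In $R^2$ gravity this limit is $(4\pi/\sqrt3)\int r^2e^{\psi+\Lambda}A^4(\rho-3p)\,dr$. It is positive if $\rho>3p$, and it reduces to $M/\sqrt3$ for weak fields. The charge of realistic stars is studied in \cite{KL}.

We need estimates of the exterior solution that are uniform in $m$. Here and in Section III we assume that $mb$ is smaller than a constant depending only on $l$ and $\hat V$. The constants $C$ and those implied by $O(\cdot)$ also depend only on $l$ and $\hat V$. We write $\cE=e^{-\kappa mr}$, where the constant $\kappa\in(0,1)$ may decrease from one formula to the next, so that $\cE$ absorbs positive powers of $mr$. From now on $r\ge b$.

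Eq.~\eqref{mu} gives $0\le\mu\le M$. Hence $1\le e^{2\Lambda}\le2$ and
\begin{equation}
\int_b^\infty r^2\varphi'^2dr\le4M\le b.\label{energy}
\end{equation}
Eq.~\eqref{psi} then gives $\psi,\Lambda=O(b/r)$, and the Cauchy--Schwarz inequality gives $|\varphi|\le1$. Thus $V_\varphi/(m^2\varphi)$ lies between two positive constants, and eq.~\eqref{J} implies $(\varphi J)'\le0$. If $\varphi J\le0$ at some point, $\varphi^2$ cannot decrease beyond that point, and $\varphi(\infty)=0$ forces $\varphi\equiv0$. Otherwise $|\varphi|$ and $|J|$ both decrease. Applying \eqref{energy} on $[b,2b]$ gives $J(2b)=O(b)$, and $J$ changes only by $O(m^2b^3)$ on this interval. Therefore $J=O(b)$ and $\varphi=O(b/r)$.

The scalar equation reads $\varphi''+P\varphi'=e^{2\Lambda}V_\varphi/4$, with
\begin{equation}
P=\frac2r+\psi'-\Lambda'=\frac2r+e^{2\Lambda}\left(\frac{2\mu}{r^2}-\frac{rV}2\right).\label{P}
\end{equation}
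Since $r^2V=O(m^2b^2)$, we have $P>0$ and so $|\varphi|''\ge\kappa^2m^2|\varphi|$. Comparison with a decaying exponential, starting from $\max(b,r/2)$, yields $\varphi=O(b\cE/r)$. Integrating \eqref{J} from infinity then yields $J=O(b\cE)$.

We can now compare $\varphi$ with the Yukawa field
\begin{equation}
\bp=q\,\frac{e^{-mr}}r .
\end{equation}
The above bounds give $\varphi'=-J/r^2+e_1$ and $J'=-m^2r^2\varphi+e_2$, with $e_1=O(b^2\cE/r^3)$ and $e_2=O(m^2b^2\cE)$. Let $y_-=e^{-mr}/r$ and $y_+=\sinh(mr)/(mr)$, and write $\varphi=q_-y_-+q_+y_+$, $J=-r^2(q_-y_-'+q_+y_+')$. Then
\begin{equation}
q_\mp'=\pm\left(y_\pm e_2+r^2y_\pm'e_1\right),\qquad q_-(b)=q+O(m^2b^3),\qquad q_+(\infty)=0 .
\end{equation}
Integration gives $q_--q=O(m^2b^2re^{mr}\cE)$ and $q_+=O(b^2e^{-mr}\cE/r^2)$. Thus we arrive at
\begin{equation}
\varphi=\bp+O\!\left(\frac{b^2\cE}{r^2}\right),\qquad
\varphi'=\bp'+O\!\left(\frac{b^2\cE}{r^3}\right),\qquad
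\mu-M=\frac{r^2}2\bp\bp'+O\!\left(\frac{b^3\cE}{r^2}\right).\label{bg}
\end{equation}
The last relation follows from \eqref{mu} and $(r^2\bp\bp')'=r^2(\bp'^2+m^2\bp^2)$. With $\Delta=r(r-2M)$, eqs.~\eqref{psi} and \eqref{P} also give $\psi'=M/\Delta+O(b^2\cE/r^3)$.

The TLNs will be expressed through the moment
\begin{equation}
I_l=\int_0^\infty r^{2l}\bp^2dr=\frac{(2l-2)!\,q^2}{(2m)^{2l-1}} .
\end{equation}
The other integrals that we need, all taken over $(0,\infty)$, are
\begin{equation}
\begin{aligned}
\int r^{2l+1}\bp\bp'\,dr&=-\frac{2l+1}2I_l,&\qquad m^2\!\int r^{2l+2}\bp^2dr&=\frac{l(2l-1)}2I_l,\\
\int r^{2l+2}\bp'^2dr&=\frac{l(2l+3)}2I_l,& m^3\!\int r^{2l+3}\bp^2dr&=\frac{l(4l^2-1)}4I_l .
\end{aligned}\label{moments}
\end{equation}

\section{Tidal Love numbers}

We use the perturbation equations and the normalization of the TLNs of \cite{YDK}. The TLNs are the same in the Einstein and Jordan frames. At $r\sim1/m$ the response is smaller than the $M/r$ corrections to the applied field, so we compare the perturbations with the exact Schwarzschild solutions. The comparison is made for $r\ge r_*=Nb$, where $N$ is a large number that depends only on $l$ and $\hat V$.

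\subsection{Polar}

In the Regge--Wheeler gauge let $\delta g_{tt}=-2e^{2\psi}u(r)Y_l$ and $\delta\varphi=\chi(r)Y_l$, where $Y_l$ is a spherical harmonic with $l\ge2$. The function $H$ of \cite{YDK} is $2u$. Outside the star the equations are
\begin{align}
u''+Pu'-\left[\frac{l(l+1)}{r^2}e^{2\Lambda}+4\psi'^2+e^{2\Lambda}V\right]u&=Q\chi,\label{u}\\
\cD\chi\equiv\chi''+P\chi'-\left[\frac{l(l+1)}{r^2}e^{2\Lambda}+4\varphi'^2+\frac14e^{2\Lambda}V_{\varphi\varphi}\right]\chi&=Qu,\label{chi}
\end{align}
with $Q=4\psi'\varphi'-e^{2\Lambda}V_\varphi/2$. Let $u_+$ and $u_-$ be the multiples of the Legendre functions $P_l^2(r/M-1)$ and $Q_l^2(r/M-1)$ that behave as $r^l$ and $r^{-l-1}$. The tidal solution is regular at the center and satisfies $\chi\to0$ and $u=u_++c_1u_-$ at infinity, up to exponentially small terms. The TLN is $k_l^{polar}=c_1/(2R_S^{2l+1})$. The interior of the star will enter our estimates only through the number
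\begin{equation}
K=1+r^{-l}\left(|u|+r|u'|+|\chi|+r|\chi'|\right)\Big|_{r=r_*}.
\end{equation}

Eq.~\eqref{u} can be written as
\begin{equation}
(\Delta u')'-\left[l(l+1)+\frac{4M^2}\Delta\right]u=\Sigma\equiv\Sigma_1ru'+\Sigma_2u+\Sigma_3\chi ,
\end{equation}
where, according to \eqref{bg},
\begin{align}
\Sigma_1&=(\Delta'-\Delta P)/r=m^2r^2\bp^2-r\bp\bp'+O(b^3\cE/r^3),\notag\\
\Sigma_2&=l(l+1)\left(\frac{\Delta e^{2\Lambda}}{r^2}-1\right)+4\Delta\psi'^2-\frac{4M^2}\Delta+\Delta e^{2\Lambda}V\notag\\
&=l(l+1)r\bp\bp'+2m^2r^2\bp^2+O(b^3\cE/r^3),\label{Sig}\\
\Sigma_3&=\Delta Q=-2m^2r^2\bp+O(b^2\cE/r^2).\notag
\end{align}
In particular $\Sigma_{1,2}=O(b^2\cE/r^2)$ and $\Sigma_3=O(b\cE/r)$. We put $u=c_+u_++c_-u_-$ and $u'=c_+u_+'+c_-u_-'$. Since $\Delta(u_+'u_--u_+u_-')=2l+1$, we have
\begin{equation}
c_\pm'=\pm\frac{u_\mp\Sigma}{2l+1},\qquad c_+(\infty)=1,\qquad c_-(\infty)=c_1,\qquad c_-(r_*)=O(Kr_*^{2l+1}).\label{vop}
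\end{equation}

Let us first bound the solution. Denote by $n_1$ and $n_2$ the suprema of $(|u|+r|u'|)/r^l$ and $|\chi|/r^l$ over $r\ge r_*$, and let $n=n_1+n_2$. They are finite by the boundary conditions. Then $\Sigma=O(nbr^{l-1})$, and \eqref{vop} gives
\begin{equation}
c_+=1+O(nb/r),\qquad c_-=O\left(Kr_*^{2l+1}+nbr^{2l}\right).\label{cpm}
\end{equation}
Hence $n_1\le C(K+n/N)$. For large $N$ we have $V_{\varphi\varphi}>0$ and $rP=2+O(1/N)$, so that
\begin{equation}
-\cD r^\lambda\ge r^{\lambda-2}\qquad\text{for }0\le\lambda\le l-1.\label{barrier}
\end{equation}
The source in \eqref{chi} is $O(n_1br^{l-3})$. The maximum principle, with $\lambda=0$ and $\lambda=l-1$, gives $|\chi|\le Kr_*^l+Cn_1br^{l-1}$, and hence $n_2\le K+Cn_1/N$. We now fix $N$ so large that the two inequalities imply $n=O(K)$. Eq.~\eqref{cpm} becomes
\begin{equation}
u=r^l+O(Kbr^{l-1}),\qquad ru'=lr^l+O(Kbr^{l-1}).\label{uest}
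\end{equation}

Next we find the deformation of the scalar field. The flat space version of \eqref{chi},
\begin{equation}
\bar\chi''+\frac2r\bar\chi'-\left[\frac{l(l+1)}{r^2}+m^2\right]\bar\chi=-2m^2\bp\,r^l,
\end{equation}
has the elementary solution
\begin{equation}
\bar\chi=\frac{mq}{l+1}\,r^le^{-mr}=O(br^{l-1}\cE).
\end{equation}
By \eqref{bg} and \eqref{uest}, $\cD(\chi-\bar\chi)=O(Kb^2r^{l-4})$, while $\chi-\bar\chi=O(Kb^l)$ at $r_*$. The maximum principle with $\lambda=l-2$ in \eqref{barrier} gives $\chi=\bar\chi+O(Kb^2r^{l-2})$. Together with \eqref{Sig} and \eqref{uest} this yields
\begin{equation}
u_+\Sigma=r^{2l}\left[l^2r\bp\bp'+(l+2)m^2r^2\bp^2-\frac{2m^3r^3\bp^2}{l+1}\right]+O(Kb^3r^{2l-3}\cE).
\end{equation}
We insert this in \eqref{vop}. The integral of the remainder is $O(Kb^3m^{2-2l})$. The term $c_-(r_*)$ and the error from extending the integral to $r=0$ are $O(Kb^{2l+1})$, which is smaller. By \eqref{moments} the main term integrates to
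\begin{equation}
\left[-\frac{l^2(2l+1)}2+\frac{l(l+2)(2l-1)}2-\frac{l(4l^2-1)}{2(l+1)}\right]I_l=-\frac{l(2l^2+1)}{2(l+1)}I_l .
\end{equation}
Thus we obtain
\begin{equation}
\boxed{\;k_l^{polar}R_S^{2l+1}=\frac{l(2l^2+1)}{4(l+1)(2l+1)}\,\frac{(2l-2)!\,q^2}{(2m)^{2l-1}}+O\!\left(\frac{Kb^3}{m^{2l-2}}\right).}\label{polar}
\end{equation}

It remains to control $K$. Consider a family of stars that tends, as $m\to0$, to a star of the theory with $V=0$. By this we mean that the background and the regular solutions of the perturbation equations converge on bounded intervals. Suppose that $K\to\infty$ along a sequence. The data of $(u,\chi)/K$ at $r_*$ then have a subsequence with a nonzero limit, which defines a regular perturbation of the limiting star. By the above estimates this perturbation is $O(r^{l-1})$. For $V=0$ the exponents of \eqref{u}, \eqref{chi} at infinity are $l$ and $-l-1$, so the perturbation decays. It is therefore a static deformation that needs no applied field, i.e.\ a zero mode. Consequently $K$ stays bounded whenever the limiting star has no static zero mode of multipole $l$. This is also the condition for the TLNs of the massless theory to be well defined.

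\subsection{Axial}

The axial perturbation is described by a single function $h(r)$ in the $t\theta$ and $t\phi$ components of the metric. The equation of \cite{YDK}, which corresponds to an irrotational fluid \cite{Pani}, takes the following form in terms of $\varpi=h/r^2$:
\begin{equation}
\left(r^4e^{-\psi-\Lambda}\varpi'\right)'=(l-1)(l+2)\,r^2e^{\Lambda-\psi}\varpi .
\end{equation}
It holds both inside and outside the star. The regular solution behaves as $\varpi\propto r^{l-1}$ at the center, so $\varpi\varpi'>0$ for all $r>0$. This means that $rh'/h>2$ for every EOS.

Outside the star the equation is
\begin{equation}
h''-\left[\frac2{r^2}+\frac{(l-1)(l+2)}\Delta\right]h=\Sigma_A\equiv\varphi'^2(rh'-2h)+(l-1)(l+2)\left(\frac{e^{2\Lambda}}{r^2}-\frac1\Delta\right)h .
\end{equation}
The left side has a polynomial solution $h_+\sim r^{l+1}$ and a decaying solution $h_-\sim r^{-l}$. With $h=h_++c_1h_-$ at infinity, the TLN is $k_l^{axial}=-lc_1/[2(l+1)R_S^{2l+1}]$. As in the polar case, we write $h=c_+h_++c_-h_-$ with $c_\pm'=\pm h_\mp\Sigma_A/(2l+1)$.

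Let $K_A=|h'(r_*)|/r_*^l$, and let $n$ now be the supremum of $(|h|+r|h'|)/r^{l+1}$ over $r\ge r_*$. Since $\Sigma_A=O(nb^2r^{l-3}\cE)$, we find
\begin{equation}
c_+=1+O(nb^2/r^2),\qquad c_-=O\left(K_Ar_*^{2l+1}+nb^2r^{2l-1}\right),
\end{equation}
and hence $n\le C(1+K_A+n/N^2)$. On the other hand, $(2l+1)c_+=h'h_--hh_-'$. For large $N$ we have $h_->0>h_-'$, and $hh'>0$, so the two terms cannot cancel. This gives $K_A\le C|c_+(r_*)|\le C(1+n/N^2)$. For large $N$ we conclude that $n$ and $K_A$ are $O(1)$, with no assumption on the interior.\footnote{For a solution with $c_+(\infty)=0$ the same inequalities give $n=0$. The normalization $c_+(\infty)=1$ is therefore always possible.}

It follows that $h=r^{l+1}+O(br^l)$ and $h'=(l+1)r^l+O(br^{l-1})$. Using \eqref{bg} we get
\begin{equation}
h_+\Sigma_A=(l-1)r^{2l+2}\left[\bp'^2+(l+2)\frac{\bp\bp'}r\right]+O(b^3r^{2l-3}\cE).
\end{equation}
By \eqref{moments} the main term integrates to $-(l^2-1)I_l$. The errors are estimated as before, and we obtain
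\begin{equation}
\boxed{\;k_l^{axial}R_S^{2l+1}=-\frac{l(l-1)}{2(2l+1)}\,\frac{(2l-2)!\,q^2}{(2m)^{2l-1}}+O\!\left(\frac{b^3}{m^{2l-2}}\right).}\label{axial}
\end{equation}

For a family whose limiting star has $q\ne0$ and no zero mode, the relative errors in \eqref{polar} and \eqref{axial} vanish linearly in $m$. The charge cancels in the ratio, which leaves the universal relation
\begin{equation}
\lim_{m\to0}\frac{k_l^{axial}}{k_l^{polar}}=-\frac{2(l^2-1)}{2l^2+1}.\label{ratio}
\end{equation}
It is independent of the EOS, of the compactness and of the functions $A$ and $\hat V$.

\section{Tidal interaction at arbitrary separation}

The integrals above are dominated by $r\sim1/m$, so the TLNs describe the interaction only with a companion that is much farther away. Here we remove this restriction. Let the star, whose mass we now call $M_1$, move on a circular orbit with frequency $\Omega$ around a nonrotating black hole of mass $M_2$. The black hole has no scalar charge \cite{SF}. We define
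\begin{equation}
M_t=M_1+M_2,\qquad M_r=\frac{M_1M_2}{M_t},\qquad D=\left(\frac{M_t}{\Omega^2}\right)^{1/3},\qquad z=2mD,
\end{equation}
and expand in $b/D$ and $M_2/D$ at fixed $z$. Then $\Omega\ll m$, and the orbit is below the threshold for dipole scalar radiation. We use the standard point particle description of compact bodies \cite{DEF,DSS}. The result is a PN expansion in the usual formal sense, without the remainder bounds of Section III.

Let $\cL(\Omega)$ be the value of the conservative Lagrangian on the circular orbit, where it is stationary with respect to the orbital radii. This function is gauge invariant and gives the energy $\Omega\,d\cL/d\Omega-\cL$. If $\delta$ denotes the difference from general relativity (GR) at equal masses and frequency, the correction to the binding energy is
\begin{equation}
\delta E_b=-\left(1+\tfrac23D\,\partial_D\right)\delta\cL .\label{Eb}
\end{equation}

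\subsection{Dependence on the mass ratio}

We use the fact that the PN Lagrangian is polynomial in the masses, an idea that has been very effective in GR \cite{BDG}. Let
\begin{equation}
F(r)=e^{2\psi(r)}-1+\frac{2M_1}r
\end{equation}
be the exponentially decaying deviation of the metric of the isolated star from the Schwarzschild one. Outside the star the field equations give $[r^2e^{-\psi-\Lambda}(e^{2\psi})']'=-r^2e^{\psi+\Lambda}V$. At leading order this is $\nabla^2F=-2m^2\bp^2$, so that $F=-2U$ with
\begin{equation}
U(r)=\frac{mq^2}{2r}E_2(2mr),\qquad E_n(x)=\int_1^\infty\frac{e^{-xt}}{t^n}dt .
\end{equation}

A term of $n$PN order contains $n+2$ factors chosen from $M_1$, $M_2$, $q$, squared velocities and accelerations. Only the star sources the scalar field, so every term that is absent in GR contains at least $q^2$. We absorb the self-field of the isolated star in $M_1$ and $q$. The higher sensitivities of the star then multiply at least the square of the change of its self-field. This change is $O(qM_2/D^2)$, so they first appear at 3PN order, and the polarizabilities of the two bodies do not appear earlier.

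By Lorentz invariance, the only term without $M_2$ that is left at 2PN order is proportional to the squared acceleration $a_1^2$ of the star. The terms linear in $M_2$ are the action of a test mass in the field of the moving star. For uniform motion this field is the boosted static one. In harmonic coordinates, with separation $d$ and transverse velocities, we therefore have
\begin{equation}
\delta L=M_2\left[U(d)\left(1-\tfrac12v_2^2\right)+f_1v_{12}^2+f_2a_1+f_3M_1+f_4M_2+f_5q\right]+f_6a_1^2 .
\end{equation}
Here $v_{12}$ is the relative speed, the factor $1-v_2^2/2$ comes from the proper time of the test mass, and each $f_i$ is $q^2$ times a function of $d$ and $m$.

To first order, $\delta L$ is evaluated on the GR orbit. To the required accuracy this has \cite{Blanchet}
\begin{equation}
d=D-M_t+\frac{M_r}3,\qquad v_{12}^2=\frac{M_t}D,\qquad v_2^2=\frac{M_1-M_r}D,\qquad a_1=\frac{M_2}{D^2}.
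\end{equation}
The 1PN term $M_2U$ also contributes at second order. The Newtonian Lagrangian $M_r\Omega^2d^2/2+M_1M_2/d$ has the second derivative $3M_1M_2/D^3$ with respect to $d$, so this contribution is $-M_2D^3U'^2/(6M_1)$. Collecting the terms, we find
\begin{equation}
\frac{\delta\cL}{M_2}=X+M_r\left(\frac U{2D}+\frac{U'}3\right)-\frac{D^3U'^2}{6M_1}+\frac{q^2M_2}{D^3}T(z),\label{structure}
\end{equation}
where $U=U(D)$, the function $X$ is independent of $M_2$, and $T$ depends only on $z$. The two test body limits thus determine the result for all mass ratios.

For $M_2\to0$ the black hole follows a geodesic, with the Lagrangian $-M_2(e^{2\psi}-\Omega^2r^2)^{1/2}$. The stationary value of the expression in brackets is $1-3M_1/D+F(D)+D^3U'^2/(3M_1)$. Comparison with \eqref{structure} gives
\begin{equation}
X=-\frac12F(D)+\frac{3M_1}{2D}U .\label{X}
\end{equation}

\subsection{The scalar self-field}

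The function $T$ follows from the terms of order $q^2$ with $M_1=0$. These describe a test charge on a circular geodesic around the black hole, for which $\zeta=d\tau/dt=(1-3M_2/D)^{1/2}$. The on-shell scalar action gives
\begin{equation}
\delta\cL=\tfrac12q\zeta\,(\varphi_R+mq).\label{dL}
\end{equation}
Here $\varphi_R$ is the regular self-field \cite{DW}, i.e.\ the direction-averaged finite part of $\varphi$ on the worldline. Its flat space value $-mq$ is subtracted because it is already included in $M_1$.

We use isotropic coordinates with radius $s$ and count $\partial_t^2$ as $O(M_2)$. Through $O(M_2^2)$ the field equation is
\begin{equation}
\left[-\nabla^2+m^2+\partial_t^2+\frac{2M_2}s\left(m^2+2\partial_t^2\right)\right]\varphi+\frac{M_2^2}4\left[\nabla\!\cdot\!\frac{\nabla\varphi}{s^2}+\frac{5m^2\varphi}{s^2}\right]=4\pi q\zeta\,\delta^3(\mathbf x-\mathbf x_1).\label{KG}
\end{equation}
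The region $s\sim M_2$ contributes to the action only at order $M_2^3$.

At frequency $\omega$ the first bracket is the Coulomb operator $-\nabla^2+k^2+2k\eta/s$, with $k^2=m^2-\omega^2$ and $k\eta=M_2(m^2-2\omega^2)$. Its Green function was found by Hostler and Pratt \cite{Hostler}. For two points at the same radius $s$ and a distance $\sigma$ apart, it is
\begin{equation}
G=\frac{\Gamma(1+\eta)}\sigma\left[W(Z+k\sigma)\,\cM'(Z-k\sigma)-W'(Z+k\sigma)\,\cM(Z-k\sigma)\right],\qquad Z=2ks .\label{G}
\end{equation}
The Whittaker functions $W=W_{-\eta,1/2}$ and $\cM=M_{-\eta,1/2}$ satisfy $W''=wW$ and $\cM''=w\cM$, with $w=1/4+\eta/Z$. The product $\Pi=\Gamma(1+\eta)W\cM$ therefore obeys $\Pi'''=4w\Pi'+2w'\Pi$, and it tends to 1 at infinity. The odd powers of $\sigma$ in \eqref{G} do not contribute to the finite part. The even powers are $g_0+g_2\sigma^2+g_4\sigma^4+\dots$, and Taylor expansion gives
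\begin{align}
g_0&=k(\Pi''-4w\Pi)=-k-2k\eta\int_Z^\infty\frac{\Pi(t)}{t^2}dt,\notag\\
g_2&=\frac{k^3}3\left(\frac{2wg_0}k+w'\Pi'-w''\Pi\right),\qquad g_4=-\frac{k^5}{120}+O(\eta).
\end{align}
From the integral representations
\begin{equation}
\Gamma(1+\eta)W=e^{-Z/2}\!\int_0^\infty\! e^{-t}\Big(\frac t{t+Z}\Big)^\eta dt,\qquad
\cM=\frac{\sin\pi\eta}{\pi\eta}\,Ze^{-Z/2}\!\int_0^1\! e^{Zt}\Big(\frac t{1-t}\Big)^\eta dt
\end{equation}
we find $\Pi=1-e^{-Z}+\eta\Pi_1+O(\eta^2)$, where
\begin{equation}
\Pi_1(Z)=-B(Z)+2E_1(Z)+2e^{-Z}(\gamma_E+\ln Z),\qquad B(Z)=e^ZE_1(Z)+e^{-Z}{\rm Ei}(Z),
\end{equation}
and $\gamma_E$ is Euler's constant. In particular,
\begin{equation}
g_2=-\frac{k^3}6+\frac{k\eta}{12s^2}\left[-3Z+ZE_2(Z)-e^{-Z}-\frac{2(1-e^{-Z})}Z\right]+O(\eta^2).
\end{equation}

The field depends on time only through $\phi-\Omega t$. We can thus expand $G$ in $\omega^2$ and replace $\omega^2$ by $-\Omega^2\partial_\phi^2$, which acts on $\sigma^2=2s^2(1-\cos\phi)$. With a dot denoting $\partial/\partial(\omega^2)$ at $\omega=0$, this gives
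\begin{equation}
\frac{\varphi_R}{q\zeta}=g_0-2\Omega^2s^2\dot g_2+\Omega^4\left(12s^4\ddot g_4-s^2\ddot g_2\right)+g_{\rm c},\label{phiR}
\end{equation}
where $g_{\rm c}$ comes from the second bracket in \eqref{KG}. With $Z=2ms$ and $v=\Omega s$, the first three terms are
\begin{align}
g_0&=-m-\frac{mM_2}s\left[1-E_2(Z)\right]-\frac{M_2^2Z^3}{4s^3}\int_Z^\infty\frac{\Pi_1(t)}{t^2}dt,\notag\\
-2\Omega^2s^2\dot g_2&=-\frac{mv^2}2+\frac{M_2^2}{2s^3}\left[-\frac{5Z}2+ZE_2(Z)-e^{-Z}-\frac{1-e^{-Z}}Z\right],\\
\Omega^4\left(12s^4\ddot g_4-s^2\ddot g_2\right)&=-\frac{3mv^4}8+\frac{M_2^2}{4Zs^3}.\notag
\end{align}

The last term is found by first order perturbation theory. It is the finite part of
\begin{equation}
\frac{M_2^2}{16\pi}\int\frac{\nabla G_1\!\cdot\!\nabla G_2-5m^2G_1G_2}{|\mathbf x|^2}\,d^3x ,
\end{equation}
where $G_1$ and $G_2$ are the Yukawa functions $e^{-m\sigma}/\sigma$ centered on the charge and on the field point. We use $2\nabla G_1\cdot\nabla G_2=\nabla^2(G_1G_2)-G_1\nabla^2G_2-G_2\nabla^2G_1$. The delta functions in the last two terms give the finite part $-mM_2^2/(4s^2)$. The rest is $(M_2^2/4)(\tfrac12\nabla_1^2-6m^2)$ acting on
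\begin{equation}
\frac1{4\pi}\int\frac{G_1^2}{|\mathbf x|^2}d^3x=\frac{j(Z)}{2s},\qquad
j(Z)=\int_0^\infty e^{-Zt}\ln\left|\frac{1+t}{1-t}\right|\frac{dt}t=\int_Z^\infty\frac{B(t)}tdt .
\end{equation}
Hence
\begin{equation}
g_{\rm c}=\frac{M_2^2}{s^3}\left[\frac{Z^2}{16}\left(j''-3j\right)-\frac Z8\right].
\end{equation}

To the required order the geodesic has $s=D-M_2$, $v^2=M_2/s-3M_2^2/s^2$ and $1/\zeta=1+3M_2/(2s)+15M_2^2/(8s^2)$. We substitute \eqref{phiR} in \eqref{dL}. The terms of first order in $M_2$ combine into
\begin{equation}
\zeta^2M_2U(s)=M_2U(D)+\frac{q^2M_2^2}{4D^3}\left[ze^{-z}-3zE_2(z)\right],
\end{equation}
whose leading part agrees with \eqref{X}. Adding the terms of second order, we obtain
\begin{equation}
T(z)=\frac z{16}-\frac1{8z}+\frac{1-z+z^2}{4z}e^{-z}-\frac z2E_2(z)+\frac{z^2}{32}\left[j''(z)-3j(z)\right]-\frac{z^3}8\int_z^\infty\frac{\Pi_1(t)}{t^2}dt .\label{T}
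\end{equation}
The binding energy through 2PN order is thus given by \eqref{Eb}, with
\begin{equation}
\boxed{\;\delta\cL=M_2\left[-\frac F2+\frac{3M_1+M_r}{2D}\,U+\frac{M_r}3\,U'-\frac{D^3U'^2}{6M_1}\right]+\frac{q^2M_2^2}{D^3}\,T(2mD).}\label{final}
\end{equation}
Here $F$ and $U$ are evaluated at $D$. The function $F$ is taken from the background solution and contains the whole 1PN term. The charge appears explicitly only at 2PN order, so the difference between the point particle charge and the $q$ of Section II, which is of relative order $mb$, does not matter.

\subsection{Limiting cases}

For $z\gg1$ the square bracket in \eqref{final} is exponentially small, but $T$ is not. We insert the asymptotic series $B\sim-\Pi_1\sim2\sum_{n\ge0}(2n)!/z^{2n+1}$ in \eqref{T}. The terms proportional to $z$ and $1/z$ cancel, as the equivalence principle requires, and we are left with
\begin{equation}
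T\sim\sum_{l\ge2}\frac{l(2l^2+1)}{4(l+1)(2l+1)}\frac{(2l-2)!}{z^{2l-1}}=\frac3{5z^3}+\frac{171}{14z^5}+\dots\label{large}
\end{equation}
Then $\delta\cL$ becomes the usual tidal Lagrangian $\sum_lk_l^{polar}R_S^{2l+1}M_2^2/D^{2l+2}$, with exactly the leading terms of \eqref{polar}. This is an independent confirmation of the polar coefficient for every $l$. The series diverges factorially, and \eqref{T} provides its resummation.

For $z\ll1$, but still with $\Omega\ll m$, we find
\begin{equation}
T=\frac1{8z}-\frac12+\frac z4+O(z^2\ln z).\label{small}
\end{equation}
The first term corresponds to $q^2a_1^2/(16m)$, the effect of accelerating the Yukawa field in flat space. The second is independent of $m$ and corresponds to $\varphi_R=-qM_2^2/D^3$. It agrees with the leading term of the known self-field of a charge coupled to a massless scalar field \cite{BCG}.

\section{Discussion of the results}

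For $l=2$ in $R^2$ gravity, eqs.~\eqref{polar} and \eqref{axial} give
\begin{equation}
k_2^{polar}\simeq\frac3{40}\frac{q^2(6a)^{3/2}}{R_S^5},\qquad k_2^{axial}\simeq-\frac1{20}\frac{q^2(6a)^{3/2}}{R_S^5}.\label{l2}
\end{equation}
To see the size of these terms, take the illustrative values $R_S=12\,$km and $q=0.7\,$km. At $a=100R_0^2$ they are about $0.007$ and $-0.005$. In GR, $k_2^{polar}$ is of order $0.1$, while $k_2^{axial}$ is negative and only a few times $10^{-3}$ in this normalization \cite{DN,YDK}. Two comparable contributions thus change the first number by roughly ten percent and the second by a factor of a few, which is the pattern found in \cite{YDK}. Since $mb\approx0.3$ here, this comparison is meaningful only in order of magnitude.

The astronomical bound adopted in \cite{YDK} is $a\lesssim10^{11}\,{\rm m}^2$.\footnote{Laboratory bounds are far stronger if the same Lagrangian is assumed to hold at short distances \cite{Naf}.} At this value $mb\approx0.015$, and the leading term in \eqref{l2} is $k_2^{polar}\approx70$, several hundred times the GR value. This number cannot be compared directly with the tidal deformability measured in the late inspiral, because the companion is then well inside the radius $1/m\approx775\,$km. By \eqref{large} and \eqref{small}, using $k_2^{polar}$ at small $z$ overestimates the last term of \eqref{final} by a factor of about $24/(5z^2)$. Even when the separation equals the Compton wavelength $2\pi/m$, the $l=3$ term in \eqref{large} is $13\%$ of the $l=2$ term.

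The same observation explains why the TLNs do not approach their finite values in the massless theory \cite{PB,Creci,DTY}. Those are defined in the region $b\ll r\ll1/m$, whereas the TLNs of the massive theory are defined at $r\gg1/m$. The limits $m\to0$ and $r\to\infty$ do not commute.

\section{Conclusion}

We have derived the polar and axial TLNs of neutron stars in $R^2$ gravity at large $a$, and more generally in scalar-tensor theories with a light massive field. For stars with nonzero scalar charge both grow as $a^{l-1/2}$. The leading terms of $k_lR_S^{2l+1}$ depend on the star only through this charge, and their ratio is the universal number \eqref{ratio}. The axial result holds for every regular star with nonnegative energy density. The polar result requires in addition that the limiting star has no static zero mode. In both cases the remainder is smaller by one power of the scalar mass, although we have not evaluated the constant in this bound.

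We have also obtained the 2PN binding energy of a neutron star--black hole binary for any mass ratio. It contains all the polar TLNs of the Yukawa field in one explicit function and remains valid when the companion is inside the Compton wavelength. A waveform model will further require the energy flux at the same order, the regime $\Omega\gtrsim m$ and, for two neutron stars, the 2PN terms that involve both scalar charges. These have not been calculated here.

\end{document}
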